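\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Essential tori of ellipsoid embeddings via the Beltrami equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{review}[theorem]{Review}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\op}{\operatorname}

\begin{document}
\maketitle

\begin{abstract}
Chaidez and Munteanu proved that, for two symplectic ellipsoids with suitably interlaced parameters, the torus of diagonal unitary maps injects on mod $2$ homology into the space of symplectic embeddings of one ellipsoid into the other. We give a short proof, which works for all coefficients and under a slightly weaker hypothesis. It uses Stokes' theorem, the linear Beltrami equation and a Schauder fixed point argument with parameters.
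\end{abstract}

\section{Introduction}

Symplectic rigidity can prevent an embedding from existing, and it can also prevent a family of embeddings from being contracted. Ellipsoids display both effects. For $c=(c_1,\dots,c_n)\in(0,\infty)^n$, put
\[
H_c(z):=\sum_{j=1}^n\frac{\pi|z_j|^2}{c_j},\qquad E(c):=\{z\in\C^n \mid H_c(z)\le 1\}.
\]
We equip $\C^n$ with $\lambda=\frac12\sum_j(x_jdy_j-y_jdx_j)$ and $\omega=d\lambda$.

The existence question goes back to Gromov's nonsqueezing theorem \cite{gromov}, and McDuff \cite{mcduff2011} settled it for ellipsoids in dimension $4$; see \cite{schlenk} for a survey. Less is known about the space $\op{SympEmb}(E(a),E(b))$ of all symplectic embeddings, with its $C^\infty$ topology. In dimension $4$ it has at most one component \cite{mcduff2009}, and Munteanu \cite{munteanu} found noncontractible loops in it which are contractible in the linear symplectic group.

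Chaidez and Munteanu extended this to tori in every dimension. For $\theta\in T^n=(\R/2\pi\Z)^n$, let $U_\theta=\op{diag}(e^{i\theta_1},\dots,e^{i\theta_n})$. If $a_j<b_j$ for all $j$, these matrices give a map
\[
\Phi:T^n\to\op{SympEmb}(E(a),E(b)),\qquad \Phi(\theta)=U_\theta|_{E(a)}.
\]

\begin{theorem}[\cite{cm}]\label{thm:cm}
If $a_1<b_1<a_2<\dots<a_n<b_n<2a_1$, then $\Phi$ is injective on singular homology with $\Z/2$ coefficients.
\end{theorem}

\subsection{Main result}

Our aim is an elementary proof of Theorem \ref{thm:cm}. The argument gives the following stronger statement.

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that
\[
0<a_1<b_1<a_2<\dots<a_n<b_n\qquad\text{and, if $n\ge2$,}\qquad b_{n-1}<2a_1.
\]
Then for every abelian group $G$, the map
\[
\Phi_*:H_*(T^n;G)\to H_*(\op{SympEmb}(E(a),E(b));G)
\]
is injective.
\end{theorem}

\begin{remark}[Comparison to \cite{cm} and \cite{munteanu}]
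The proof in the arXiv version of \cite{cm} counts holomorphic cylinders in families of completed cobordisms. It relies on parametric transversality, SFT compactness, neck stretching and gluing, and on bordism theory in a Fr\'echet manifold of embeddings. None of these is used here, nor is Gromov compactness. The main analytic input is the classical $L^p$ theory of the Cauchy transform (Review \ref{rev:cauchy}). The case $G=\Z$ was anticipated in a remark of \cite{cm}. For $n=2$, our hypothesis is that of \cite[Theorem 1.4]{munteanu}.
\end{remark}

\begin{remark}[Origin of the methods]
Playing an upper area bound for a holomorphic curve against a lower one is Gromov's strategy. Producing the curve from a cut--off Beltrami coefficient and Schauder's theorem is the method by which Sukhov and Tumanov \cite{st} reproved nonsqueezing. They use discs in a triangular cylinder, whereas we use planes with prescribed direction at infinity. Lemma \ref{lem:area}(a) is a weighted form of Lelong's inequality (compare \cite{demailly}), and its proof adapts a known argument for balls, see \cite[Proposition 2.5]{bc}. Lemma \ref{lem:schauder} is a simple form of Dold's fixed point transfer \cite{dold76}, and we use Euler classes as in his parametrized Borsuk--Ulam theorems \cite{dold88}. All of these lemmas are proved below.
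\end{remark}

\noindent\textbf{Organization.} Section \ref{sec:setup} contains two area estimates and the facts we need about the Beltrami equation. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}, apart from a general lemma on fixed points which is proved in \S\ref{sec:fixed}.

\section{Geometric setup}\label{sec:setup}

We write $\zeta=x+iy$ for the coordinate on $\C$ and $\D$ for the closed unit disc, and we identify $\C^k$ with $\C^k\times 0\subset\C^n$. Matrices carry the operator norm. For a map $u$ from a domain in $\C$ to $\C^n$, we have
\begin{equation}\label{eq:density}
u^*\omega=(|u_\zeta|^2-|u_{\bar\zeta}|^2)\,dx\wedge dy .
\end{equation}

\subsection{Areas of curves in ellipsoids}

Both estimates come from one $1$--form. For $z\neq0$, let $\tau(z)$ be the unique real number such that
\[
\Pi(z):=(e^{\tau(z)/c_1}z_1,\dots,e^{\tau(z)/c_n}z_n)\in\partial E(c).
\]
The map $\Pi$ is smooth by the implicit function theorem. Set $\alpha_c:=\Pi^*\lambda$.

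\begin{lemma}\label{lem:form}
The form $\alpha_c$ on $\C^n\setminus0$ has the following properties.
\begin{itemize}
\item[(a)] It agrees with $\lambda$ on vectors tangent to $\partial E(c)$.
\item[(b)] $d\alpha_c(\xi,i\xi)\ge0$ for every tangent vector $\xi$.
\item[(c)] Let $w\not\equiv0$ be a $\C^n$--valued meromorphic germ at $0$ or at $\infty$. For those $j$ with $w_j\not\equiv0$, let the leading term of $w_j$ have degree $m_j$ in $\zeta$. Then as $r\to0$, respectively $r\to\infty$,
\[
\min_j m_jc_j-o(1)\ \le\ \oint_{|\zeta|=r}w^*\alpha_c\ \le\ \max_j m_jc_j+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $\Pi$ is the identity on $\partial E(c)$.

For (b), we have $d\Pi_z(\xi)=\Lambda\xi+d\tau(\xi)\nu$, where $\Lambda=\op{diag}(e^{\tau(z)/c_j})$ and $\nu=(\Pi_j(z)/c_j)_j$ is normal to $\partial E(c)$ at $\Pi(z)$. Split $\C^n=\nu^\perp\oplus\C\nu$, orthogonally for the Hermitian product and hence for $\omega$. The $\nu^\perp$--component of $d\Pi_z(\xi)$ is complex linear in $\xi$, so it contributes a nonnegative amount to $\omega(d\Pi_z(\xi),d\Pi_z(i\xi))$. The other component lies in the real line $i\R\nu$, because $d\Pi_z(\xi)$ is tangent to $\partial E(c)$. It contributes nothing.

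For (c), write
\[
\alpha_c=\frac1{2\pi}\sum_j t_jc_j\,d\arg z_j,\qquad t_j:=\frac{\pi|\Pi_j|^2}{c_j}\ge0,\qquad\sum_jt_j=1 .
\]
If $w_j\equiv0$, then $t_j\circ w\equiv0$ and the $j$th term drops out. Otherwise $d\arg w_j=(m_j+o(1))\,d\arg\zeta$ uniformly along the circle. So up to $o(1)$, the integral is an average of the numbers $m_jc_j$.
\end{proof}

\begin{lemma}[Area estimates]\label{lem:area}
Let $c_1\le\dots\le c_n$ and $1\le k<n$.
\begin{itemize}
\item[(a)] Let $\Omega\subset\C$ be a connected open set containing $0$. Let $w:\Omega\to\op{int}E(c)$ be proper and holomorphic, with $w(0)=0$ and $w_1'(0)=\dots=w_k'(0)=0$. Then
\[
\int_\Omega w^*\omega\ge\min(2c_1,c_{k+1}).
\]
\item[(b)] Let $u\in W^{1,p}_{\rm loc}(\C,\C^n)$ with $p>2$. Suppose that $u^*\omega\ge0$, that $u$ is holomorphic on the complement of $u^{-1}(E(c))$, and that $u(\zeta)-\zeta v$ is bounded for some nonzero $v\in\C^k$. Then
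\[
\int_{u^{-1}(E(c))}u^*\omega\le c_k .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Being proper, $w$ is nonconstant and has finitely many zeros. For a regular value $t\in(0,1)$ of $H_c\circ w$, the set $\Omega_t=w^{-1}(E(tc))$ is a compact surface with boundary. Stokes' theorem and Lemma \ref{lem:form}(a),(b) give, for small $r$,
\[
\int_\Omega w^*\omega\ \ge\ \int_{\partial\Omega_t}w^*\lambda=\int_{\partial\Omega_t}w^*\alpha_{tc}\ \ge\sum_{w(\zeta_0)=0}\ \oint_{|\zeta-\zeta_0|=r}w^*\alpha_{tc}.
\]
By Lemma \ref{lem:form}(c), every term of the sum is positive for small $r$. At $\zeta_0=0$ we have $m_j\ge2$ for $j\le k$ and $m_j\ge1$ for $j>k$, so that term is at least $t\min(2c_1,c_{k+1})-o(1)$. Let $r\to0$ and then $t\to1$.

(b) The map $u$ is proper, so it is holomorphic for large $|\zeta|$. It is meromorphic at $\infty$, with $m_j\le1$ for $j\le k$ and $m_j\le0$ for $j>k$. For a regular value $t>1$ of $H_c\circ u$, the set $\Omega_t=u^{-1}(E(tc))$ is a compact surface near whose boundary $u$ is smooth. Stokes' theorem therefore holds for $u$ on $\Omega_t$, by mollification. With Lemma \ref{lem:form} it gives, as $r\to\infty$,
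\[
\int_{u^{-1}(E(c))}u^*\omega\ \le\ \int_{\partial\Omega_t}u^*\lambda=\int_{\partial\Omega_t}u^*\alpha_{tc}\ \le\ \oint_{|\zeta|=r}u^*\alpha_{tc}\ \le\ tc_k+o(1).
\]
Let $t\to1$.
\end{proof}

\subsection{The Beltrami equation}

Let $\varphi:E(a)\to\C^n$ be a symplectic embedding. At each point of its image, write $d(\varphi^{-1})(\xi)=P\xi+Q\bar\xi$ with complex matrices $P$ and $Q$.

\begin{lemma}\label{lem:mu}
The matrix $P$ is invertible, and $\mu_\varphi:=-P^{-1}Q$ satisfies $\|\mu_\varphi\|<1$ and $\mu_{\varphi U_\theta}=\mu_\varphi$. If $u$ is a $W^{1,p}_{\rm loc}$ map $(p>2)$ into $\varphi(\op{int}E(a))$ with $u_{\bar\zeta}=\mu_\varphi(u)\overline{u_\zeta}$, then $\varphi^{-1}\circ u$ is holomorphic.
\end{lemma}

\begin{proof}
Apply (\ref{eq:density}) to the map $\zeta\mapsto\zeta\xi+\bar\zeta\eta$ and to its composite with the linear symplectomorphism $d(\varphi^{-1})$. This gives
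\[
|\xi|^2-|\eta|^2=|P\xi+Q\bar\eta|^2-|P\eta+Q\bar\xi|^2 .
\]
Taking $\eta=0$ shows that $P$ is injective. If $\xi\ne0$ and $\eta=\mu_\varphi\bar\xi$, then the composite is complex linear and nonzero, so $|\eta|<|\xi|$. Replacing $\varphi$ by $\varphi U_\theta$ multiplies both $P$ and $Q$ on the left by $U_\theta^{-1}$. Finally $(\varphi^{-1}\circ u)_{\bar\zeta}=Pu_{\bar\zeta}+Q\overline{u_\zeta}=0$, and Weyl's lemma applies.
\end{proof}

\begin{review}[Cauchy transform]\label{rev:cauchy}
The following facts are classical, see \cite[Chapter V]{ahlfors} or \cite[Chapter 4]{aim}. For $2<p<\infty$ and $f\in L^p(\D)$, extended by zero, set
\[
\mathcal Cf(\zeta):=\frac1\pi\int_\D\frac{f(\zeta')}{\zeta-\zeta'}\,dx'dy'.
\]
The supremum over $\C$ and the H\"older seminorm of exponent $1-2/p$ of $\mathcal Cf$ are bounded by a constant times $\|f\|_p$. Moreover $\mathcal Cf\in W^{1,p}_{\rm loc}(\C)$, with $(\mathcal Cf)_{\bar\zeta}=f$ and $(\mathcal Cf)_\zeta=\mathcal Sf$. Here the Beurling transform $\mathcal S$ is bounded on $L^p(\C)$, and its norm $\|\mathcal S\|_p$ tends to $1$ as $p\to2$.

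We apply these operators componentwise to $\C^n$--valued maps. This does not change $\|\mathcal S\|_p$, since $|\xi|^p$ is a constant times the average of $|\langle\xi,e\rangle|^p$ over unit vectors $e\in\C^n$.
\end{review}

\section{Proof of the main result}\label{sec:proof}

Here is the plan. The torus acts freely on the space of embeddings by precomposition, and $\Phi$ parametrizes an orbit. It is enough to show that the Chern classes $x_1,\dots,x_n$ of this torus bundle vanish on compact families. Given an embedding $\varphi$ and a line in $\C^k$, we seek a holomorphic plane through $\varphi(0)$ which points along that line at infinity. Its area in $E(b)$ is at most $b_k$, which forces its derivative at $0$, read in $E(a)$, to have nonzero $\C^k$--component. This derivative is thus a nowhere zero section of a vector bundle, and the vanishing of the Euler class gives $x_1+\dots+x_k=0$.

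\begin{notation}
Assume the hypotheses of Theorem \ref{thm:main}. Fix a compact set $K\subset\op{SympEmb}(E(a),E(b))$ which contains $\Phi(T^n)$ and is invariant under $\varphi\mapsto\varphi U_\theta$. Let $Y=K/T^n$, a compact metrizable space. The projection $K\to Y$ is a principal $T^n$--bundle, since the equivariant map $\varphi\mapsto d\varphi(0)$ exhibits it as a pullback of $\op{Sp}(2n)\to\op{Sp}(2n)/T^n$. Define line bundles over $Y$ by
\[
L_j:=(K\times\C)/\!\sim,\qquad(\varphi,z)\sim(\varphi U_\theta,e^{-i\theta_j}z),
\]
and put $x_j:=c_1(L_j)\in H^2(Y)$. All cohomology is singular, with integer coefficients.
\end{notation}

\subsection{Holomorphic planes}\label{sec:planes}

Fix $k$ with $1\le k<n$. Since $b_k<\min(2a_1,a_{k+1})$, we can choose $a'=(1-\epsilon)a$, with $0<\epsilon<1$, such that
\begin{equation}\label{eq:gap}
b_k<\min(2a'_1,a'_{k+1}).
\end{equation}
Let $\chi:E(a)\to[0,1]$ be a continuous $T^n$--invariant function which equals $1$ on $E(a')$ and $0$ near $\partial E(a)$. For $\varphi\in K$, define
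\[
A_\varphi:=(\chi\circ\varphi^{-1})\,\mu_\varphi\ \text{ on }\varphi(E(a)),\qquad A_\varphi:=0\ \text{ on the rest of }\C^n.
\]
The matrix $A_\varphi(z)$ is continuous in $(\varphi,z)$, vanishes for $z\notin E(b)$, and depends only on $z$ and the orbit $[\varphi]\in Y$. By Lemma \ref{lem:mu} and compactness, $\|A_\varphi(z)\|\le\kappa$ for some constant $\kappa<1$. Fix $p>2$ with $\kappa\|\mathcal S\|_p<1$.

Let $R\ge1$. Given $\varphi\in K$, a unit vector $v\in\C^k$ and a continuous map $g:\D\to\C^n$, the contraction principle provides a unique $f\in L^p(\D,\C^n)$ with
\begin{equation}\label{eq:linear}
f=A_\varphi(g)\,\overline{(Rv+\mathcal Sf)}\quad\text{on }\D .
\end{equation}
It depends continuously on $(\varphi,v,g)$, where $g$ carries the uniform norm, and it satisfies
\begin{equation}\label{eq:lp}
\|f\|_p\le MR .
\end{equation}
Here and below, $M$ stands for constants independent of $\varphi$, $v$, $g$ and $R$. Define $u:\C\to\C^n$ by
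\begin{equation}\label{eq:u}
u(\zeta):=\varphi(0)+R\zeta v+\mathcal Cf(\zeta)-\mathcal Cf(0).
\end{equation}
Then $u(0)=\varphi(0)$, and $u_{\bar\zeta}=f$ equals $A_\varphi(g)\overline{u_\zeta}$ on $\D$ and zero off $\D$.

\begin{lemma}[Nonzero derivative]\label{lem:derivative}
The following holds for all sufficiently large $R$, uniformly in $\varphi$, $v$ and $g$. If $u|_\D=g$, then $w:=\varphi^{-1}\circ u$ is holomorphic on the open set $u^{-1}(\varphi(\op{int}E(a')))$, which contains $0$, and
\[
(w_1'(0),\dots,w_k'(0))\neq0 .
\]
\end{lemma}

\begin{proof}
We have $|f|\le\kappa|u_\zeta|$, so (\ref{eq:density}) gives $u^*\omega\ge(1-\kappa^2)|f|^2\,dx\wedge dy$. Since $u|_\D=g$, the function $f$ vanishes wherever $u\notin E(b)$. Lemma \ref{lem:area}(b) therefore applies, and
\begin{equation}\label{eq:l2}
(1-\kappa^2)\|f\|_2^2\le\int_{u^{-1}(E(b))}u^*\omega\le b_k .
\end{equation}
Define $q\in(2,p)$ by $2/q=1/2+1/p$. By H\"older's inequality, (\ref{eq:lp}) and (\ref{eq:l2}),
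\[
\sup|\mathcal Cf|\le M\|f\|_q\le M\|f\|_2^{1/2}\|f\|_p^{1/2}\le M\sqrt R .
\]
Thus $|u(\zeta)|\ge R|\zeta|-M\sqrt R$. For large $R$, it follows that $u^{-1}(E(b))\subset\D$. Hence $u_{\bar\zeta}=A_\varphi(u)\overline{u_\zeta}$ on all of $\C$, and Lemma \ref{lem:mu} shows that $w$ is holomorphic on $u^{-1}(\varphi(\op{int}E(a')))$.

Let $\Omega$ be the component of this set containing $0$. Since $u$ is proper, so is $w:\Omega\to\op{int}E(a')$. By (\ref{eq:l2}) and (\ref{eq:gap}),
\[
\int_\Omega w^*\omega=\int_\Omega u^*\omega\le b_k<\min(2a_1',a_{k+1}').
\]
As $w(0)=0$, Lemma \ref{lem:area}(a) shows that $w_1'(0),\dots,w_k'(0)$ are not all zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The condition $u|_\D=g$ is a fixed point equation. Its solutions need not be unique, nor need they vary continuously with the parameters. The following lemma, proved in \S\ref{sec:fixed}, makes both questions irrelevant.

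\begin{lemma}[Schauder's theorem with parameters]\label{lem:schauder}
Let $W$ be a complex vector bundle over a compact metrizable space $B$. Let $\mathcal H$ be a nonempty compact convex subset of a Banach space, let $N:B\times\mathcal H\to\mathcal H$ be continuous, and put
\[
Z:=\{(\beta,h)\in B\times\mathcal H\mid N(\beta,h)=h\}.
\]
If the pullback of $W$ to $Z$ has a nowhere zero continuous section, then the Euler class $e(W)\in H^*(B)$ is zero.
\end{lemma}

\begin{proposition}\label{prop:chern}
For $1\le k\le n$, we have $x_1+\dots+x_k=0$.
\end{proposition}

\begin{proof}
For $k=n$, consider the invertible matrix $P$ of Lemma \ref{lem:mu} at the point $\varphi(0)$. It changes to $U_\theta^{-1}P$ when $\varphi$ changes to $\varphi U_\theta$, so its columns trivialize $L_1\oplus\dots\oplus L_n$.

Now let $k<n$, and fix $R$ as in Lemma \ref{lem:derivative}. Put
\[
B:=Y\times\C P^{k-1},\qquad W:=\op{Hom}(\mathcal O(-1),L_1\oplus\dots\oplus L_k),
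\]
where $\mathcal O(-1)$ is the tautological line bundle.

(The map $N$) To treat all lines in $\C^k$ with a single function space, we use maps defined on the closed unit ball $\mathbb B\subset\C^k$. Given $\varphi\in K$, a unit vector $v\in\C^k$ and $h\in C^0(\mathbb B,\C^n)$, take $g(\zeta)=h(\zeta v)$ in (\ref{eq:linear}), let $u$ be as in (\ref{eq:u}), and set
\[
N([\varphi],[v],h)(z):=u(\langle z,v\rangle),\qquad z\in\mathbb B,\quad\langle z,v\rangle=\textstyle\sum_jz_j\bar v_j .
\]
This is well defined. Indeed, $A_\varphi$ and $\varphi(0)$ depend only on $[\varphi]$. By uniqueness in (\ref{eq:linear}), replacing $v$ by $e^{is}v$ replaces $f(\zeta)$ by $e^{-is}f(e^{is}\zeta)$, and hence $u(\zeta)$ by $u(e^{is}\zeta)$.

The map $N$ is continuous for the uniform norm, because $f$ depends continuously on the data. By (\ref{eq:lp}) and Review \ref{rev:cauchy}, all its values lie in one closed ball $\mathcal H$ of the H\"older space $C^{0,1-2/p}(\mathbb B,\C^n)$. This ball is convex, and it is compact in $C^0(\mathbb B,\C^n)$ by Arzel\`a--Ascoli. We restrict $N$ to $B\times\mathcal H$.

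(The section) At a point $([\varphi],[v],h)$ of the fixed set $Z$, we have $g(\zeta)=h(\zeta v)=u(\zeta)$ on $\D$. So Lemma \ref{lem:derivative} applies to $w(\zeta)=\varphi^{-1}(h(\zeta v))$, and
\[
v\longmapsto\big[\varphi,(w_1'(0),\dots,w_k'(0))\big]
\]
defines a nonzero linear map from $\C v$ to the fiber of $L_1\oplus\dots\oplus L_k$ at $[\varphi]$. It is independent of the representatives, since replacing $(\varphi,v)$ by $(\varphi U_\theta,e^{is}v)$ replaces $w'(0)$ by $e^{is}U_\theta^{-1}w'(0)$. Near any given $(\varphi,v,h)$ representing a point of $Z$, the maps $w$ are holomorphic on a common disc about $0$, where they vary continuously in the uniform norm. So $w'(0)$ is continuous, by Cauchy's formula.

We have constructed a nowhere zero section of $W$ over $Z$. With $\gamma=c_1(\mathcal O(1))$, so that $\gamma^k=0$, Lemma \ref{lem:schauder} yields
\[
0=e(W)=\prod_{j=1}^k(\gamma+x_j)=(x_1+\dots+x_k)\gamma^{k-1}+(\text{lower powers of }\gamma).
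\]
By the K\"unneth formula, $H^*(B)$ is a free $H^*(Y)$--module with basis $1,\gamma,\dots,\gamma^{k-1}$. Hence $x_1+\dots+x_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Phi_*$ kills a class in $H_*(T^n;G)$. Singular chains have compact support, so this class is already killed in a compact set of embeddings. Enlarging that set to a compact invariant one, we may take it to be our $K$.

By Proposition \ref{prop:chern}, every $x_j$ vanishes. The Gysin sequence of the unit circle bundle $S(L_j)\to Y$ then provides a class in $H^1(S(L_j))$ which restricts to a generator on each fiber. Let $y_j\in H^1(K)$ be its pullback under $\varphi\mapsto[\varphi,1]$. Since
\[
[\Phi(\theta),1]=[\Phi(0),e^{i\theta_j}],
\]
the classes $\Phi^*y_1,\dots,\Phi^*y_n$ are, up to sign, the standard generators of $H^1(T^n)$. Their products span $H^*(T^n)$, so $\Phi^*:H^*(K)\to H^*(T^n)$ is onto. Our homology class therefore pairs to zero with all of $H^*(T^n)$. As $H_*(T^n;\Z)$ is free of finite rank, the class is zero.
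\end{proof}

\section{Fixed points with parameters}\label{sec:fixed}

It remains to prove Lemma \ref{lem:schauder}. As in the usual proof of Schauder's theorem, we first reduce to finite dimensions.

\begin{proof}[Proof of Lemma \ref{lem:schauder}]
Give $W$ a metric. By Tietze's theorem and a partition of unity, the given section extends from the closed set $Z$ to a section $\sigma$ over $B\times\mathcal H$. By compactness there is a $\delta>0$ with
\begin{equation}\label{eq:delta}
\|h-N(\beta,h)\|+|\sigma(\beta,h)|\ge\delta\quad\text{on }B\times\mathcal H .
\end{equation}
Cover $\mathcal H$ by open $\delta$--balls centered at $h_1,\dots,h_l\in\mathcal H$. Take a subordinate partition of unity $\rho_1,\dots,\rho_l$ and set $\rho(h)=\sum_j\rho_j(h)h_j$. Then $\|\rho(h)-h\|<\delta$, and $\rho$ takes values in the convex hull $\mathcal H'$ of the $h_j$.

Let $V$ be the real span of the $h_j$, and let $r:V\to\mathcal H'$ be a retraction. Let $\Delta\subset V$ be a closed ball about $0$ with $\mathcal H'$ in its interior. Define
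\[
F:B\times\Delta\to V\oplus W,\qquad F(\beta,h):=\big(h-\rho(N(\beta,r(h))),\ \sigma(\beta,r(h))\big).
\]
At a zero of $F$ we would have $h\in\mathcal H'$, hence $r(h)=h$, and this contradicts (\ref{eq:delta}). So $F$ has no zeros, and it pulls the Thom class of $V\oplus W$ back to zero in $H^*(B\times\Delta,B\times\partial\Delta)$.

Over $B\times\partial\Delta$, the straight line homotopy from $F$ to $F_0(\beta,h):=(h,0)$ has nowhere zero $V$--component. Thus $F_0$ also pulls the Thom class back to zero. But this pullback is, up to sign, the cross product of $e(W)$ with a generator of $H^{\dim V}(\Delta,\partial\Delta)$, and taking the cross product with that generator is injective. Therefore $e(W)=0$.
\end{proof}

\end{document}
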